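\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{algorithm,algpseudocode}
\algnewcommand{\Input}{\item[\textbf{Input:}]}
\algnewcommand{\Output}{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{theoremIntro}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\title{Shotgun Assembly of Random Graphs from Noisy Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\it shotgun assembly}, a graph has to be recovered from the unlabeled $r$-neighborhoods of its vertices. For a $G(n,p)$ graph with $np\ge C\log n$, radius four is known to suffice. We study the noisy version of the problem, in which each neighborhood is read from its own copy of the graph, and each copy loses every edge with probability $\alpha$. For all $r\ge4$ and $C\log n\le np\le n^{1/(20r)}$, we show that the critical noise level is of order $1/\log^{(r-2)}n$, where $\log^{(j)}$ is the $j$-fold iterated logarithm. Below this level, a polynomial-time algorithm recovers all but an $\alpha^2+o(1)$ fraction of the edges, and it recovers the graph exactly if the radius is raised by one. Above this level, no estimator recovers a positive fraction of the edges. For every constant $\alpha\in(0,0.418)$, the optimal radius is $\log^*n+O(1)$. The algorithm develops the {\it partition trees} of Mao, Rudelson and Tikhomirov so that each new level exponentiates the strength of a vertex signature, where a level of the original construction multiplies it by a constant.
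\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{shotgun assembly} problem, introduced by Mossel and Ross \cite{MR}, asks whether a graph is determined by the unlabeled balls of a given radius around its vertices. It is modeled on DNA sequencing, where a long string is assembled from short reads. For Erd\H{o}s--R\'enyi graphs with error-free neighborhoods, the problem has been studied extensively \cite{MR,GaMo,HT,DJM,GRS,JKRS,Chen}. Once the average degree is a large multiple of $\log n$, a bounded radius suffices.

These results use exact isomorphisms between overlapping neighborhoods, and a single error destroys such an isomorphism. The question of what survives when the neighborhoods are noisy goes back to \cite{MR}. For random strings, a constant error rate can leave the critical read length unchanged \cite{MRTM}. We show that random graphs behave differently: no bounded radius tolerates constant noise. We determine, up to an absolute constant factor, how much noise each radius $r\ge4$ tolerates.

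\subsection{The noisy shotgun assembly model}

Let $G$ be a $G(n,p)$ graph on $[n]$. Fix a noise level $\alpha\in(0,1)$ and put $s:=1-\alpha$. A \emph{subsample} of $G$ keeps each edge independently with probability $s$. Given $G$, let $G_1,\dots,G_n$ be independent subsamples. The \emph{card} $Y_v$ of radius $r$ is the subgraph of $G_v$ induced by the vertices within $G_v$-distance $r$ of $v$, taken up to isomorphisms fixing the center $v$. Thus $Y_v$ is the outcome of exploring $G$ from $v$ when each edge is overlooked with probability $\alpha$.

We observe $(Y_1,\dots,Y_n)$ and know $n$, $p$ and $\alpha$. The indices of the cards serve only as arbitrary names for their centers. We say that \emph{assembly is impossible} if, for every fixed $\eps>0$ and every possibly randomized estimator $\hat G$ with at most $n^2p$ edges,
$$
\Prob\Big\{\max_\pi\big|E(G)\cap\pi(E(\hat G))\big|\ge\eps n^2p\Big\}\to0,
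$$
where $\pi$ ranges over all permutations of $[n]$. Note that $G$ has about $n^2p/2$ edges.

\subsection{Prior work and our contributions}

For $\alpha=0$, Johnston, Kronenberg, Roberts and Scott \cite{JKRS} proved that radius $3$ suffices when $np\ge C\log^2n/(\log\log n)^3$, and radius $4$ suffices when $np\ge C\log n$; see also \cite{GRS}. They also showed that radius $2$ fails at all the densities considered here. For $\alpha>0$, we know of no published result on the assembly of Erd\H{o}s--R\'enyi graphs.

The closest results concern \emph{graph matching}, where one has to align two subsamples of $G$. There a vertex is often recognized by a noise-tolerant signature of its neighborhood. The signatures of Ding, Ma, Wu and Xu \cite{DMWX} have radius $2$ or $3$ and need vanishing noise. Mao, Rudelson and Tikhomirov \cite{MRT} reached constant noise with signatures of radius $\Theta(\log\log n)$. Table~\ref{tab} compares these results with ours.

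\begin{table}[h]
\caption{Radius and tolerated noise in sparse random graphs}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
& Problem & Radius & Noise & Converse\\ \hline
\cite{JKRS} & assembly & $3$ or $4$ & $\alpha=0$ & yes\\ \hline
\cite{DMWX} & matching & $2$ & $(\log n)^{-C}$ & no\\ \hline
\cite{DMWX} & matching & $3$ & $(\log\log n)^{-C}$ & no\\ \hline
\cite{MRT} & matching & $\Theta(\log\log n)$ & small constant & no\\ \hline
This work & assembly & any $r\ge4$ & $c/\log^{(r-2)}n$ & yes\\ \hline
This work & assembly & $\log^*n+O(1)$ & constant below $0.418$ & yes\\ \hline
This work & matching & any $k\ge3$ & $c/\log^{(k-1)}n$ & yes\\ \hline
\end{tabular}
\end{table}

We start from the idea of \cite{MRT}: sort the vertices of a neighborhood into classes according to degrees, form a centered sum for each class, and let the large number of classes compensate for the weak correlation of each sum. In \cite{MRT} the number of classes doubles at each level, which leads to depth $\log\log n$. In our construction the effective number of classes is exponentiated at each level. An information bound shows that no method does better.

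\subsection{Main results}

Put $\ell_0:=n$ and $\ell_{j+1}:=\max(1,\log\ell_j)$, and let $\log^*n$ be the least $j$ with $\ell_j=1$. The parameters $r$, $p$ and $\alpha$ may depend on $n$. We work in the range
\begin{equation}\label{eq:range}
r\ge4,\qquad C_0\log n\le np\le n^{1/(20r)},
\end{equation}
where $C_0$ is a sufficiently large absolute constant. In running times, arithmetic operations, elementary functions and Poisson sampling have unit cost.

\begin{theoremIntro}[Assembly below the critical noise]\label{thm:upper}
There is an absolute constant $c>0$ such that the following holds under \eqref{eq:range} whenever $\alpha\le c/\ell_{r-2}$. A randomized algorithm with polynomial expected running time outputs, with probability $1-o(1)$,
\begin{itemize}
\item from the cards of radius $r$, a subgraph of $G$ missing at most an $\alpha^2+o(1)$ fraction of its edges;
\item from the cards of radius $r+1$, the graph $G$ itself.
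\end{itemize}
\end{theoremIntro}

\begin{theoremIntro}[Impossibility above the critical noise]\label{thm:lower}
Under \eqref{eq:range}, if $\alpha\ge8/\ell_{r-2}$, then assembly from the cards of radius $r$ is impossible.
\end{theoremIntro}

Thus radius $4$ tolerates noise of order $1/\log\log n$, radius $5$ tolerates noise of order $1/\log\log\log n$, and so on.

For constant noise we obtain a wider range of $\alpha$. By Otter's theorem \cite{Otter}, the number of unlabeled rooted trees with $N$ vertices is $\Theta(\varrho^{-N}N^{-3/2})$, where $\varrho=0.338\ldots$.

\begin{theoremIntro}[Constant noise]\label{thm:const}
Fix $\alpha\in(0,1)$, and let $C_0\log n\le np\le n^{1/(40\log^*n)}$.
\begin{enumerate}
\item[(i)] If $\alpha<1-\sqrt\varrho=0.418\ldots$, there is a constant $C_\alpha$ such that $G$ can be recovered exactly from radius $\log^*n+C_\alpha$, in polynomial expected time and with probability $1-o(1)$, while assembly from radius $\log^*n-C_\alpha$ is impossible.
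\item[(ii)] If $\alpha\ge1-\varrho=0.661\ldots$, then assembly is impossible for every $r\le\log n/(20\log np)$.
\end{enumerate}
\end{theoremIntro}

Part (ii) shows that some restriction on $\alpha$ is necessary in part (i). The same arguments determine how local a graph matching signature can be.

\begin{theoremIntro}[Locality of graph matching]\label{thm:match}
Assume \eqref{eq:range} with $r=k+1$, and let $\Gamma,\Gamma'$ be conditionally independent subsamples of $G$. Consider randomized rules that accept or reject a pair $(y,z)$ after seeing only the unlabeled $k$-neighborhoods of $y$ in $\Gamma$ and of $z$ in $\Gamma'$.
\begin{enumerate}
\item[(i)] If $\alpha\le c/\ell_{k-1}$, a rule with polynomial expected running time accepts exactly the pairs with $y=z$, with probability $1-o(1)$.
\item[(ii)] If $\alpha\ge8/\ell_{k-1}$, any rule that accepts $(y,y)$ with probability at least $1/2$ accepts each pair $y\ne z$ with probability at least $n^{-o(1)}$.
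\end{enumerate}
\end{theoremIntro}

We do not determine the critical noise for radius $3$, the best constants in Theorems~\ref{thm:upper} and~\ref{thm:lower}, or the optimal radius for constant $\alpha\in[1-\sqrt\varrho,1-\varrho)$. We also do not know whether exact recovery needs the extra unit of radius in Theorem~\ref{thm:upper}.

\subsection{Notation}

Logarithms are natural, and $n$ is always sufficiently large. Put
$$
d:=-n\log(1-p)=(1+O(p))np,\qquad\lambda:=sd.
$$
Let $\cT_j$ be the set of finite unlabeled rooted trees of depth at most $j$, and let $|t|$ be the number of vertices of $t$. A \emph{branch} of $t$ is the subtree rooted at a child of the root. We write $\GW_j(d)$ for the law of the first $j$ generations of a Galton--Watson tree with $\Poi(d)$ offspring. To \emph{thin} a tree is to keep each edge with probability $s$ and take the component of the root. Thinning turns $\GW_j(d)$ into $\GW_j(\lambda)$. We write $\|\cdot\|_q$ for the $L^q$ norm, $H$ for entropy and $I$ for mutual information.

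\section{Algorithms and theoretical guarantees}

\subsection{Degree partitions and signatures}

For a graph $\Gamma$ and a vertex $y$, the \emph{path tree} $T_k(\Gamma,y)\in\cT_k$ has as its nodes the self-avoiding paths of length at most $k$ starting at $y$. The parent of a path is obtained by deleting its last edge. The path tree depends only on the unlabeled $k$-neighborhood of $y$.

Let $P_j$ be the law of two conditionally independent thinnings of one $\GW_j(d)$ tree. Let $Q_j$ be the law of two independent $\GW_j(\lambda)$ trees. These are idealized models for two views of the same vertex and for views of two different vertices.

\begin{defi}
An \emph{$M$-test of depth $j$} is a $\{0,1\}$-valued function $h$ of two trees such that
$$
P_j\{h=1\}\ge1/2\qquad\text{and}\qquad Q_j\{h=1\}\le1/M.
$$
\end{defi}

Algorithm~\ref{alg:sig} sorts the children of the root into $K$ classes by degree, and records which classes are larger than expected.

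\begin{algorithm}[ht]
\caption{{\tt DegreeSignature}}\label{alg:sig}
\begin{algorithmic}[1]
\Input a tree $t\in\cT_2$, an integer $K\ge1$ and a number $A\ge1$
\Output a signature $\sigma(t)\in\{-1,1\}^K$
\State $\Delta\gets\lfloor\sqrt{\lambda/(8AK)}\rfloor$
\For{$b=1,\dots,K$}
\State $J_b\gets\{\lceil\lambda\rceil+(b-1)\Delta,\dots,\lceil\lambda\rceil+b\Delta-1\}$ and $\nu_b\gets\lambda\,\Prob\{\Poi(\lambda)\in J_b\}$
\State $N_b\gets$ the number of children of the root whose own number of children lies in $J_b$
\State $\sigma_b(t)\gets1$ if $N_b\ge\nu_b$, and $\sigma_b(t)\gets-1$ otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{prop}[Tests of bounded depth]\label{prop:base}\leavevmode
\begin{enumerate}
\item[(a)] For each $A\ge1$ there is $c_A>0$ such that the following holds for large $\lambda$. If $K\le A\log\lambda$ and $\alpha\le c_A/K$, then accepting $(t,t')$ when $\sigma(t)$ and $\sigma(t')$ differ in at most $K/4$ coordinates is an $e^{K/20}$-test of depth $2$.
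\item[(b)] For fixed $s>\sqrt\varrho$ and $M\ge1$, there is $j_0\ge2$ such that for all large $\lambda$ there is an $M$-test of depth $j_0$ computable in polynomial time.
\end{enumerate}
\end{prop}

\subsection{Identification of vertices}

Fix a base test $h_{j_0}$ of depth $j_0$. At greater depths, each branch $u$ of one tree defines a class of branches of the other tree, namely those that the previous test accepts together with $u$. We center the sizes of these classes by subtracting simulated branches.

Formally, \emph{padding} a tree of depth $j_0$ leaves it unchanged. To pad a tree regarded as an element of $\cT_j$ with $j>j_0$, we proceed as follows.
\begin{itemize}
\item Pad each branch $u$ as an element of $\cT_{j-1}$, and give it the sign $\epsilon(u)=1$.
\item Add $\Poi(\lambda)$ independent padded $\GW_{j-1}(\lambda)$ trees as further branches, each with the sign $\epsilon(u)=-1$.
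\end{itemize}
From now on, $P_j$ and $Q_j$ also denote the laws obtained by padding the two trees independently. For padded trees $t,t'$ of depth $j+1$, define
\begin{equation}\label{eq:rec}
X(t,t'):=\sum_{u,u'}\epsilon(u)\epsilon(u')\,h_j(u,u'),\qquad
h_{j+1}(t,t'):=\mathbf 1\{X(t,t')\ge\lambda/8\},
\end{equation}
where $u$ and $u'$ run over the branches of $t$ and $t'$.

The last level, given in Algorithm~\ref{alg:cmp}, is modified so that a bounded number of arbitrary branches cannot change the answer.

\begin{algorithm}[ht]
\caption{{\tt TreeComparison}}\label{alg:cmp}
\begin{algorithmic}[1]
\Input padded trees $t,t'$ of depth $k>j_0$ and a base test $h_{j_0}$
\Output accept or reject
\State use \eqref{eq:rec} to compute $h_{k-1}(u,u')$ for all branches $u$ of $t$ and $u'$ of $t'$
\If{$\lambda\le\log^4n$}
\State form the bipartite graph on the positive branches with edges $\{(u,u'):h_{k-1}(u,u')=1\}$
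\State accept if and only if it has a matching of size at least $\lambda/8$
\Else
\State color all branches independently and uniformly with $L=125$ colors
\State $X_{ab}\gets$ the part of $X(t,t')$ in which $u$ has color $a$ and $u'$ has color $b$
\State accept if and only if $X_{ab}\ge\lambda/(8L^2)$ for more than half of the pairs $(a,b)$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Identification of a vertex]\label{thm:id}
There is an absolute constant $C_1$ with the following property. Assume \eqref{eq:range}, $s\ge1/2$ and $2\le j_0<k\le r$. Suppose that $h_{j_0}$ is an $\exp(C_1\ell_{k-j_0+1})$-test of depth $j_0$. Let $\Gamma,\Gamma'$ be conditionally independent subsamples of $G$, and fix $y,z\in[n]$. Run Algorithm~\ref{alg:cmp} on independently padded versions of $T_k(\Gamma,y)$ and $T_k(\Gamma',z)$. With probability at least $1-n^{-5}$, it accepts if $y=z$ and rejects if $y\ne z$.
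\end{theorem}

\subsection{Assembly}

Algorithm~\ref{alg:asm} names the vertices near the center of each card by comparing them with the centers of the other cards.

\begin{algorithm}[ht]
\caption{{\tt Assembly}}\label{alg:asm}
\begin{algorithmic}[1]
\Input cards $Y_1,\dots,Y_n$ of radius $k+i$, where $i\in\{1,2\}$
\Output a graph $\hat G$ on $[n]$
\State if some card has a vertex of degree greater than $2d$, stop
\State for each card $Y_x$ and each $y$ within distance $i$ of its center, pad $T_k(Y_x,y)$ independently
\State give the center of $Y_x$ the name $x$
\State give any other such vertex $y$ the name $z$ if $z$ is the only index in $[n]\setminus\{x\}$ for which Algorithm~\ref{alg:cmp} accepts the trees of $y$ and of the center of $Y_z$
\State join two names in $\hat G$ if they are adjacent in some card
\end{algorithmic}
\end{algorithm}

The padded trees have expected size $O((4d)^k)$, which is $O(n^{1/10})$ under \eqref{eq:range}. A comparison evaluates one test for each pair of nodes at equal depth. Hence the expected running time is polynomial.

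\begin{proof}[Proofs of Theorem~\ref{thm:upper}, Theorem~\ref{thm:match}(i) and the positive part of Theorem~\ref{thm:const}(i)]
For Theorems~\ref{thm:upper} and~\ref{thm:match}(i), take
$$
k=r-1,\qquad j_0=2,\qquad A=21C_1,\qquad K=\lceil20C_1\ell_{k-1}\rceil.
$$
Since $k\ge3$ and $\lambda\ge\log n$, we have $K\le A\log\lambda$. If $c$ is small, then $\alpha\le c_A/K$ and $s\ge1/2$. Proposition~\ref{prop:base}(a) then supplies the base test required by Theorem~\ref{thm:id}. A union bound over $(y,z)$ proves Theorem~\ref{thm:match}(i).

For Theorem~\ref{thm:const}(i), apply Proposition~\ref{prop:base}(b) with $M=e^{C_1}$, and take $k=j_0+\log^*n$. Then $\ell_{k-j_0+1}=1$, and \eqref{eq:range} holds with $r=k+2$ for large $n$.

It remains to analyze Algorithm~\ref{alg:asm}. With probability $1-o(1)$, all degrees of $G$ lie in $[d/2,2d]$. If $y$ is within distance $i$ of the center of $Y_x$, then $T_k(Y_x,y)=T_k(G_x,y)$. Apply Theorem~\ref{thm:id} with $\Gamma=G_x$ and $\Gamma'=G_z$, for all triples $(x,y,z)$ with $x\neq z$. With probability at least $1-n^{-2}$, every comparison is correct. Then all the vertices considered receive their true names, and $\hat G\subset G$.

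If $i=1$, an edge $uv$ of $G$ is found whenever it belongs to $G_u$ or to $G_v$. This fails with probability $\alpha^2$, independently over the edges, which gives the stated fraction.

If $i=2$, the edge $uv$ is found whenever $G_x$ contains both $xu$ and $uv$ for some neighbor $x\ne v$ of $u$. There are at least $d/3$ such neighbors, and each succeeds independently with probability $s^2\ge1/4$. Since $n^2(3/4)^{d/3}\to0$, all edges are found with probability $1-o(1)$.
\end{proof}

\subsection{Further related work}

Naming a vertex by the part of its neighborhood visible in another card is the overlap method of \cite{MR}. Algorithm~\ref{alg:sig} combines the degree profiles of \cite{DMWX} with the threshold classes of \cite{MRT}. Using a bipartite matching of branches as a test comes from \cite{DMWX,GM}.

Ganassali, Massouli\'e and Semerjian \cite{GMS} used centered pair counts like \eqref{eq:rec} to carry a test from one depth to the next. What we add is the exponential gain of Lemma~\ref{lem:amp}, uniformly in the degree. They also diagonalized the likelihood ratio of correlated trees, and Maier and Massouli\'e \cite{MM} extended this to the asymmetric case. Lemma~\ref{lem:info} is an instance of their formula, and the features in the proof of Proposition~\ref{prop:base}(b) are large-degree analogues of their eigenfunctions. We include both proofs for completeness. Otter's constant entered graph matching through \cite{MWXY,GMS}, and local tree tests also underlie the recent fast matching algorithms of Cheng, Wang and Ying \cite{CWY1,CWY2}.

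\section{Overview of the analysis}

Suppose that branches can be compared by an $M$-test. For a correct pair of trees, the common branches contribute about $\lambda$ to the sum \eqref{eq:rec}. All other terms are centered, and their sum has standard deviation of order $\lambda/\sqrt M$. We prove an exponential tail bound for this sum, so the next test has strength $\exp(c\sqrt M)$ until the degree becomes the bottleneck. Algorithm~\ref{alg:sig} starts the process with strength $\exp(c/\alpha)$ at depth $2$. Identification needs strength $n^C$, which is reached at depth $k$ once $1/\alpha$ exceeds a constant times $\ell_{k-1}$. These estimates are proved in Section~\ref{s:sig}.

Real neighborhoods contain cycles, and the neighborhoods of nearby vertices overlap heavily. Section~\ref{s:nbhd} shows that both effects are confined to a bounded number of branches. This lets us prove Theorem~\ref{thm:id} for all pairs of vertices at once in Section~\ref{s:id}, with no separate refinement stage.

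Section~\ref{s:lower} bounds the information that a thinned tree carries about its parent by a tower of the same height. A card of radius $r$ consists of about $d$ branches of depth $r-1$. If each branch carries $o(\log n)$ information, then all the cards together carry $o(nd\log n)$, a vanishing fraction of the entropy of $G$.

\section{Large neighborhoods in an Erd\H{o}s--R\'enyi graph}\label{s:nbhd}

Under \eqref{eq:range}, we have
\begin{equation}\label{eq:size}
4(2d)^{r+1}\le d^{2r}\le4n^{1/10}\le n^{1/8}.
\end{equation}
Since $C_0$ is large, Chernoff's bound shows that the maximum degree of $G$ is at most $2d$ with probability at least $1-n^{-10}$.

\begin{lemma}[Comparison with a forest]\label{lem:couple}
Assume \eqref{eq:range}. Let $R\subset[n]$ have one or two elements, and let $1\le k\le r+1$. One can couple $G$ with independent $\GW_k(d)$ trees $F_y$, $y\in R$, and declare some of their branches \emph{clean}, so that the following hold.
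\begin{enumerate}
\item[(a)] The clean branches, together with the edges joining them to their roots, are identified with edge-disjoint subgraphs of $G$. Each clean branch of $F_y$ is a branch of $T_k(G,y)$.
\item[(b)] With probability at least $1-2n^{-6}$, each of the trees $F_y$ and $T_k(G,y)$, $y\in R$, has at most $15$ other branches.
\item[(c)] With probability at least $1-n^{-3/4}$, the $(k-1)$-neighborhoods of the vertices $y\in R$ are disjoint and isomorphic to the trees $F_y$ truncated at depth $k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the root of $F_y$ by $y$. Independently for each $u\in[n]$, give every node of depth less than $k$ a $\Poi(d/n)$ number of children labeled $u$, and order the children at random. The shapes are independent $\GW_k(d)$ trees. Given the shapes, the labels of the non-root nodes are independent and uniform.

Order the nodes of the forest breadth first. Call a node \emph{active} if its depth is less than $k$, it is a root or a child of an active node, and no earlier active node has its label. In this order, an active node labeled $v$ decides every pair $vu$ with $u\neq v$ that is still undecided: the pair is an edge if and only if the node has a child labeled $u$. Each decision uses a fresh Poisson variable and yields an edge with probability $1-e^{-d/n}=p$. Decide the remaining pairs by independent coins. The resulting graph is $G(n,p)$.

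Call a branch clean if each of its labels occurs only once in the whole forest. Consider a node of depth less than $k$ in a clean branch, with label $v$. This node is active. Among the earlier active nodes, only its parent has a child labeled $v$. The labels of its own children do not occur earlier. So the neighbors of $v$ in $G$ are exactly the labels of its parent and its children. This proves (a).

The probability that one of the first $n^{1/8}$ nodes has more than $2d$ children is at most $ne^{-d/3}\le n^{-10}$. Otherwise, by \eqref{eq:size}, the forest has $N\le n^{1/8}$ nodes. Given such a shape, each node repeats an earlier label with conditional probability at most $N/n$.

Hence there are eight or more repetitions with probability at most $(N^2/n)^8\le n^{-6}$. With at most seven repetitions, at most $14$ nodes have non-unique labels, so at most $14$ branches are not clean. Every neighbor of $y\in R$ in $G$ is either the label of a child of the root of $F_y$ or the other element of $R$. This proves (b).

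Finally, there is a repetition with probability at most $N^2/(2n)\le n^{-3/4}/2$. If there is none, the description of neighbors above applies to every node of depth less than $k$. This proves (c).
\end{proof}

\section{Signatures of correct and wrong pairs of trees}\label{s:sig}

We use the following description of $P_{j+1}$, which follows from Poisson thinning. The branches of the two trees come from a Poisson process of independent \emph{items}:
\begin{itemize}
\item $\Poi(s\lambda)$ \emph{common} items, each contributing a branch to both trees, with joint law $P_j$;
\item for each tree, $\Poi(\alpha\lambda)$ items contributing a $\GW_j(\lambda)$ branch to that tree alone;
\item if the trees are padded, $\Poi(\lambda)$ further items for each tree, contributing its negative branches.
\end{itemize}
Under $Q_{j+1}$ there are no common items, and the second rate is $\lambda$ in place of $\alpha\lambda$.

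\subsection{Degree signatures}

\begin{proof}[Proof of Proposition~\ref{prop:base}(a)]
Put $\eta=10^{-5}$ and $c_A=\eta^3/(64A)$. Since $K\le A\log\lambda$, we have $\Delta\to\infty$ and $\Delta^2\ge\lambda/(16AK)$.

Let $\mathsf p$ be the mass function of $\Poi(\lambda)$. For $m\in\bigcup_bJ_b$, we have $m\le2\lambda$ and
$$
1\ge\frac{\mathsf p(m+1)}{\mathsf p(m)}=\frac\lambda{m+1}\ge\exp(-2K\Delta/\lambda).
$$
Because $2K\Delta^2/\lambda\le1/(4A)$, the function $\mathsf p$ varies by a factor at most $2$ on each $J_b$. Moreover,
$$
\mathsf p(m)\ge\mathsf p(\lceil\lambda\rceil)\,e^{-K/(4A)}\ge\lambda^{-3/4}/3.
$$
Hence $\nu_b\ge\lambda^{1/4}/3$ for every $b$.

Under $Q_2$, the class sizes $N_b$ and $N_b'$ of the two trees are all independent, and they are Poisson with mean $\nu_b$. By the central limit theorem, the signatures differ in each coordinate independently with probability at least $0.45$. By Hoeffding's inequality, the test accepts with probability at most $e^{-0.08K}$.

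Now consider $P_2$. Let $\xi,\xi'$ be the numbers of children of a common item in the two trees. Given $\xi=m\in J_b$, the difference $\xi'-\xi$ is distributed as $\Poi(\alpha\lambda)-\Bin(m,\alpha)$, with independent terms. Its second moment is at most
$$
3\alpha\lambda+\alpha^2(2K\Delta)^2\le4\alpha\lambda.
$$
So $|\xi'-\xi|\ge\eta\Delta$ with conditional probability at most $64A\alpha K/\eta^2\le\eta$. At most $2\eta\Delta$ points of $J_b$ are at distance less than $\eta\Delta$ from its complement, and each has conditional probability at most $2/\Delta$ given $\xi\in J_b$. Therefore
$$
\Prob\{\xi'\notin J_b\mid\xi\in J_b\}\le5\eta.
$$

The items counted by $N_b$ but not by $N_b'$, and those counted by $N'_b$ but not by $N_b$, give two independent Poisson variables. They have the same mean, which is at most $(\alpha+5\eta)\nu_b\le6\eta\nu_b$. Thus $\E(N_b-N_b')^2\le12\eta\nu_b$. By the central limit theorem and Markov's inequality,
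$$
P_2\{\sigma_b\ne\sigma_b'\}\le\Prob\Big\{|N_b-\nu_b|\le\frac{\sqrt{\nu_b}}{20}\Big\}
+\Prob\Big\{|N_b-N_b'|\ge\frac{\sqrt{\nu_b}}{20}\Big\}\le\frac1{20}+4800\eta<\frac18.
$$
By Markov's inequality again, more than $K/4$ coordinates differ with probability at most $1/2$.
\end{proof}

\subsection{Signatures above Otter's threshold}

\begin{proof}[Proof of Proposition~\ref{prop:base}(b)]
We define functions $f_t$ and $g_t$ of a tree $\tau$, indexed by rooted trees $t$, by induction on the depth of $t$. For the one-vertex tree, $f_t=1$. Given $f_t$, set
$$
g_t(\tau):=\lambda^{-1/2}\Big(\sum_{u\text{ branch of }\tau}f_t(u)-\lambda\,\E f_t\Big),
$$
where the expectation is over a Galton--Watson tree with $\Poi(\lambda)$ offspring. If the distinct branches of $t$ are $t_1,\dots,t_m$, with multiplicities $n_1,\dots,n_m$, set
$$
f_t:=\prod_{i=1}^m\frac{\mathrm{He}_{n_i}(g_{t_i})}{\sqrt{n_i!}},
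$$
where $\mathrm{He}_a$ is the monic Hermite polynomial of degree $a$ for the standard Gaussian law.

Let $(\tau,\tau')$ have law $P_j$ with $j$ large enough. We claim that, as $\lambda\to\infty$, all joint moments of the pairs $(g_t(\tau),g_t(\tau'))$ converge to those of independent pairs of standard Gaussians with correlations $s^{|t|}$.

Assume the claim for the trees of depth less than $i$; for $i=0$ nothing is assumed. For standard Gaussians $Z,Z'$ with correlation $\rho$, we have $\E\,\mathrm{He}_a(Z)\mathrm{He}_b(Z')=a!\rho^a\mathbf 1\{a=b\}$. So for $t,t'\in\cT_i$, all moments of $f_t$ are bounded, and
$$
\E f_t(\tau)f_{t'}(\tau)\to\mathbf 1\{t=t'\},\qquad
\E f_t(\tau)f_{t'}(\tau')\to s^{|t|-1}\mathbf 1\{t=t'\}.
$$
The variables $g_t(\tau)$ and $g_t(\tau')$ are centered Poisson sums over the items. Their joint cumulants of order $m\ge3$ are therefore $O(\lambda^{1-m/2})$. Their covariances are
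$$
\E g_t(\tau)g_{t'}(\tau)=\E f_t(\tau)f_{t'}(\tau),\qquad
\E g_t(\tau)g_{t'}(\tau')=s\,\E f_t(\tau)f_{t'}(\tau').
$$
This proves the claim for depth $i$. The same cumulant recursion computes each constant $\E f_t$ in a bounded number of operations.

Since $s^2>\varrho$, Otter's theorem gives $j_0\geq2$ such that $S:=\sum_{|t|\le j_0}s^{2|t|}\ge18M$. The statistic
$$
U:=\sum_{|t|\le j_0}s^{|t|}g_t(\tau)g_t(\tau')
$$
depends only on the first $j_0$ generations. Under $Q_{j_0}$, it has mean $0$ and variance $S+o(1)$. Under $P_{j_0}$, it has mean $S+o(1)$ and variance at most $2S+o(1)$. By Chebyshev's inequality, both error probabilities of the test $\mathbf 1\{U\ge S/2\}$ are at most $9/S\le1/(2M)$.
\end{proof}

\subsection{Amplification}

\begin{lemma}[One level exponentiates the strength]\label{lem:amp}
There are absolute constants $c_1,m_0>0$ with the following property. Let $s\ge1/2$, let $h_j$ be an $M$-test of depth $j\ge j_0$, and suppose that
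$$
m:=\min(\sqrt M,\lambda^{1/3})\ge m_0.
$$
Let $L\in\{1,125\}$. Color the branches of two padded trees of depth $j+1$ independently and uniformly with $L$ colors, and let $X_{ab}$ be the part of the sum \eqref{eq:rec} with colors $(a,b)$. Then
$$
P_{j+1}\Big\{X_{ab}<\frac\lambda{8L^2}\Big\}\le e^{-c_1m},\qquad
Q_{j+1}\Big\{X_{ab}\ge\frac\lambda{8L^2}\Big\}\le e^{-c_1m}.
$$
\end{lemma}

\begin{proof}
Write $X_{ab}=X^{\rm com}+X^{\rm off}$, where $X^{\rm com}$ collects the terms in which $u$ and $u'$ come from the same item. Under $Q_{j+1}$, this part is zero. Under $P_{j+1}$, it is Poisson with mean at least $s\lambda/(2L^2)\ge\lambda/(4L^2)$, so
\begin{equation}\label{eq:com}
P_{j+1}\big\{X^{\rm com}<3\lambda/(16L^2)\big\}\le\exp\big(-\lambda/(128L^2)\big).
\end{equation}
It remains to bound $|X^{\rm off}|$ by $\lambda/(16L^2)$. The argument is the same under both laws.

\paragraph{Decoupling.}
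Give each item an independent fair bit. Let $X^*$ be the part of $X^{\rm off}$ in which $u$ comes from an item with bit $0$ and $u'$ from an item with bit $1$. Averaging $X^*$ over the bits gives $X^{\rm off}/4$. By Jensen's inequality, $\|X^{\rm off}\|_q\le4\|X^*\|_q$ for $q\ge1$.

The branches $u$ and the branches $u'$ entering $X^*$ form two independent Poisson processes. Each has total intensity $\lambda/L\le\lambda$. In each process, the positive and the negative branches have the same intensity measure, a multiple of the padded $\GW_j(\lambda)$ law. Given the branches, their signs are therefore independent and uniform.

Let $W:=\sum_{u,u'}h_j(u,u')$, where the sum is over these two processes. Let $q\ge2$. We apply Khintchine's inequality to the signs $\epsilon(u)$, then Minkowski's inequality, then Khintchine's inequality to the signs $\epsilon(u')$. Since $h_j^2=h_j$, this gives
\begin{equation}\label{eq:khin}
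\|X^*\|_q\le q\,\|W^{1/2}\|_q\le q\,\|W\|_q^{1/2}.
\end{equation}

\paragraph{Moments of $W$.}
Let $S$ be the sum of a $[0,B]$-valued function over a Poisson process. Then $\E e^{S/B}\le\exp(2\E S/B)$, so $\Prob\{S\ge2\E S+Bx\}\le e^{-x}$ for $x\ge0$. Consequently,
\begin{equation}\label{eq:poi}
\|S\|_q\le2\E S+Bq.
\end{equation}

Condition on the process of the $u'$, and let $N'$ be its number of points. Then $W$ is a Poisson sum over $u$ with terms at most $N'$. Its conditional mean $V$ is a Poisson sum over $u'$ with terms at most $\lambda$. Since $h_j$ is an $M$-test, $\E V\le\lambda^2/M$. Applying \eqref{eq:poi} first conditionally to $W$, and then to $V$ and $N'$, we get for $2\le q\le\lambda$
$$
\|W\|_q\le2\|V\|_q+q\|N'\|_q\le2\Big(\frac{2\lambda^2}M+\lambda q\Big)+q(2\lambda+q)\le\frac{4\lambda^2}M+5\lambda q.
$$

\paragraph{Conclusion.}
Take $q=\gamma m$ with $\gamma=1/(272eL^2)$, and take $m_0$ so large that $q\ge2$. By \eqref{eq:khin},
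$$
\|X^{\rm off}\|_q\le4q\Big(\frac{2\lambda}{\sqrt M}+\sqrt{5\lambda q}\Big)\le17\gamma\lambda=\frac\lambda{16eL^2}.
$$
By Markov's inequality, $|X^{\rm off}|\ge\lambda/(16L^2)$ with probability at most $e^{-\gamma m}$. Together with \eqref{eq:com}, this proves the lemma for suitable $c_1$ and $m_0$.
\end{proof}

\section{Identification of vertices in the graph}\label{s:id}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Choose $C_1\ge12$ such that $c_1e^{C_1/2-1}\ge C_1$ and $e^{C_1/2}\ge m_0$.

\paragraph{The intermediate levels.}
We claim that $h_j$ is an $\exp(C_1\ell_{k-j+1})$-test for $j_0\le j\le k-1$. For $j=j_0$ this is the hypothesis. Suppose that it holds for some $j\le k-2$. Put $i=k-j\ge2$ and $M=\exp(C_1\ell_{i+1})$. Since $\ell_{i+1}\ge1$ and $e^{\ell_{i+1}}\ge\ell_i$,
$$
c_1\sqrt M\ge c_1e^{C_1/2-1}\ell_i\ge C_1\ell_i.
$$
Also, $c_1\lambda^{1/3}\ge C_1\ell_2\ge C_1\ell_i$, because $\lambda\ge\log n$. By Lemma~\ref{lem:amp} with $L=1$, both error probabilities of $h_{j+1}$ are at most $\exp(-C_1\ell_i)\le1/2$. This proves the claim. In particular, $h_{k-1}$ is an $M$-test with $M=(\log n)^{12}$.

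\paragraph{Passing to ideal trees.}
Apply Lemma~\ref{lem:couple} with $R=\{y,z\}$. Let $\tau$ and $\tau'$ be independent thinnings of $F_y$ and $F_z$, padded independently. The pair $(\tau,\tau')$ has law $P_k$ if $y=z$, and law $Q_k$ otherwise.

Let $t,t'$ be the actual input trees. On the clean branches of $F_y$, let $\Gamma$ use the same coins as $\tau$. On those of $F_z$, let $\Gamma'$ use the same coins as $\tau'$. Use fresh coins for all other edges. By Lemma~\ref{lem:couple}(a), this gives $\Gamma$ and $\Gamma'$ the correct joint law. Let $t$ and $\tau$ share the padding and colors of their clean branches, as well as their negative branches with their colors. Do the same for $t'$ and $\tau'$.

By Lemma~\ref{lem:couple}(b), with probability at least $1-2n^{-6}$, the tree $t$ is obtained from $\tau$ by deleting at most $15$ branches and adding at most $15$. The same holds for $t'$ and $\tau'$. We work on this event.

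\paragraph{Case 1: $\lambda\le\log^4n$.}
The maximum matching sizes for $(t,t')$ and $(\tau,\tau')$ differ by at most $30$.

If $y=z$, the common items accepted by $h_{k-1}$ form a matching for $(\tau,\tau')$. By \eqref{eq:com} with $L=1$, it has size at least $3\lambda/16$ with probability at least $1-n^{-6}$, provided $C_0$ is large.

If $y\ne z$, put $q=\lceil\lambda/16\rceil$. Since $M\ge\lambda^3$, the expected number of matchings of size $q$ for $(\tau,\tau')$ is at most
$$
(\lambda^2/M)^q\le\lambda^{-q}\le n^{-6}.
$$
As $30<\lambda/16$, the algorithm answers correctly in both cases, outside these exceptional events.

\paragraph{Case 2: $\lambda>\log^4n$.}
Apply Lemma~\ref{lem:amp} with $L=125$ and $m\ge(\log n)^{4/3}$. With probability at least $1-n^{-6}$, all $L^2$ sums $X_{ab}(\tau,\tau')$ lie on the correct side of $\lambda/(8L^2)$. The deleted and added branches involve at most $30$ colors $a$ and at most $30$ colors $b$. So $X_{ab}(t,t')=X_{ab}(\tau,\tau')$ for all but at most $60L<L^2/2$ pairs $(a,b)$, and the majority is correct.

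In either case, the probability of error is at most $3n^{-6}\le n^{-5}$.
\end{proof}

\section{Impossibility of assembly}\label{s:lower}

\subsection{Information in a thinned tree}

Define
$$
Z_k:=\sum_{t\in\cT_k}s^{|t|-1}.
$$

\begin{lemma}[Information in a tree; cf.\ \cite{GMS,MM}]\label{lem:info}
If $\tau\sim\GW_k(d)$ and $\tau'$ is a thinning of $\tau$, then $I(\tau;\tau')\le\log Z_k$.
\end{lemma}

\begin{proof}
Let $\mu_k,\mu_k'$ be the laws of $\tau,\tau'$. Define $A_k:L^2(\mu'_k)\to L^2(\mu_k)$ by $A_kf(\tau)=\E[f(\tau')\mid\tau]$. By Jensen's inequality,
$$
I(\tau;\tau')\le\log\sum_{t,t'}\frac{\Prob\{\tau=t,\tau'=t'\}^2}{\mu_k(t)\mu'_k(t')}=\log\|A_k\|_{\rm HS}^2.
$$
It suffices to find an orthonormal basis $(\phi'_t)_{t\in\cT_k}$ of $L^2(\mu_k')$ and an orthonormal system $(\phi_t)_{t\in\cT_k}$ in $L^2(\mu_k)$ such that
\begin{equation}\label{eq:svd}
A_k\phi'_t=s^{(|t|-1)/2}\phi_t.
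\end{equation}
For $k=0$, take the constant function $1$. Assume \eqref{eq:svd} for $k$, and let $\tau,\tau'$ have depth $k+1$. Their branches form Poisson processes with intensities $d\mu_k$ and $sd\mu_k'$.

For a finitely supported real vector $x=(x_t)_{t\in\cT_k}$, put
$$
g=d^{-1/2}\sum_tx_t\phi_t,\qquad g'=(sd)^{-1/2}\sum_tx_t\phi'_t,
$$
and define the exponential vectors
$$
\mathcal E(x)=e^{-d\,\mu_k(g)}\prod_{u\text{ branch of }\tau}(1+g(u)),\qquad
\mathcal E'(x)=e^{-sd\,\mu'_k(g')}\prod_{u\text{ branch of }\tau'}(1+g'(u)).
$$
Here $\mu(g)$ denotes the integral of $g$. The Poisson product formula gives
$$
\E\,\mathcal E(x)\mathcal E(w)=\E\,\mathcal E'(x)\mathcal E'(w)=e^{\langle x,w\rangle}.
$$
So both are analytic $L^2$-valued functions of $x$, and the coefficients in the expansions
$$
\mathcal E(x)=\sum_{\mathbf m}\frac{x^{\mathbf m}}{\sqrt{\mathbf m!}}\,\phi_{\mathbf m},\qquad
\mathcal E'(x)=\sum_{\mathbf m}\frac{x^{\mathbf m}}{\sqrt{\mathbf m!}}\,\phi'_{\mathbf m}
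$$
form orthonormal systems. The second system is complete. Indeed, $g'$ ranges over a dense subspace of $L^2(\mu_k')$, an exponential vector depends continuously on $g'$, and the exponential vectors span a dense subspace of the $L^2$ space of a Poisson process \cite[Chapter~18]{LP}.

Each branch of $\tau$ is kept with probability $s$ and then thinned, independently of the others. Hence, by \eqref{eq:svd},
$$
\E[\mathcal E'(x)\mid\tau]=e^{-sd\,\mu_k'(g')}\prod_{u\text{ branch of }\tau}\big(1+sA_kg'(u)\big)
=\mathcal E\big((s^{|t|/2}x_t)_t\big).
$$
Comparing coefficients gives $A_{k+1}\phi'_{\mathbf m}=s^{\sum_tm_t|t|/2}\phi_{\mathbf m}$. A multi-index $\mathbf m=(m_t)$ corresponds to the tree in $\cT_{k+1}$ with $m_t$ branches equal to $t$, and this tree has $1+\sum_tm_t|t|$ vertices. This proves \eqref{eq:svd} for $k+1$.
\end{proof}

\begin{lemma}[Growth of the information]\label{lem:Z}
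If $k\ge3$ and $\alpha\ge8/\ell_{k-1}$, then $\log Z_k\le(\log n)^{3/4}$. If $s\le\varrho$, then $Z_k=O(1)$ uniformly in $k$.
\end{lemma}

\begin{proof}
The second statement follows from Otter's theorem. For the first, a tree is a multiset of branches, so
$$
Z_{j+1}=\prod_{t\in\cT_j}(1-s^{|t|})^{-1}.
$$
Since $-\log(1-x)\le x/\alpha$ for $0\le x\le s$, this gives $\log Z_{j+1}\le Z_j/\alpha$. At depth two we use the sharper estimate
$$
\log Z_2=-\sum_{i\ge1}\log(1-s^i)=\sum_{m\ge1}\frac{s^m}{m(1-s^m)}\le\sum_{m\ge1}\frac1{m^2\alpha}\le\frac2\alpha,
$$
which follows from $1-s^m\ge m\alpha s^{m-1}$.

The hypothesis forces $\ell_{k-1}>8$, so $\ell_{i+1}=\log\ell_i$ for all $i\le k-2$. It also gives $\log Z_2\le\ell_{k-1}/4$. Suppose that $\log Z_j\le\ell_{k-j+1}/4$ for some $2\le j<k$. Since $\ell_{k-1}\le\log\ell_{k-j}\le\ell_{k-j}^{1/2}$,
$$
\log Z_{j+1}\le\frac{Z_j}\alpha\le\frac{\ell_{k-j}^{1/4}\,\ell_{k-1}}8\le\frac{\ell_{k-j}^{3/4}}8.
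$$
This continues the induction, and the case $j=k-1$ is the claimed bound.
\end{proof}

\subsection{Information in the cards}

\begin{lemma}[Information in one card]\label{lem:card}
Under \eqref{eq:range}, a card of radius $r$ satisfies
$$
I(G;Y_v)\le d\log Z_{r-1}+\log(d+1)+5.
$$
\end{lemma}

\begin{proof}
Let $B$ be the rooted isomorphism class of the $r$-neighborhood of $v$ in $G$. The conditional law of $Y_v$ given $G$ depends only on $B$, so $I(G;Y_v)\le I(B;Y_v)$.

By Lemma~\ref{lem:couple}(c), we can couple $(B,Y_v)$ with a $\GW_r(d)$ tree and its thinning $(\tau,\tau')$ so that the two pairs agree with probability at least $1-n^{-3/4}$. Distinguish three cases:
\begin{itemize}
\item The pairs agree.
\item They disagree and $G$ has maximum degree at most $2d$. By \eqref{eq:size}, the connected graphs $B$ and $Y_v$ then have at most $n^{1/8}$ edges. So each takes at most $\exp(3n^{1/8}\log n)$ values.
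\item Neither holds. This has probability at most $n^{-10}$, and each of $B$ and $Y_v$ takes at most $e^{n^2}$ values.
\end{itemize}
It follows that $H(B\mid\tau)$ and $H(Y_v\mid\tau')$ are both at most
$$
\log3+3n^{-3/4+1/8}\log n+n^{-8}\le2.
$$
Therefore
$$
I(B;Y_v)\le I(\tau;\tau')+H(B\mid\tau)+H(Y_v\mid\tau')\le I(\tau;\tau')+4.
$$

The tree $\tau$ is a function of a number $N\sim\Poi(d)$ and independent branches $\tau_1,\dots,\tau_N$. The tree $\tau'$ is a function of $N$, the thinnings $\tau'_1,\dots,\tau'_N$, and independent coins for the edges at the root. By data processing and Lemma~\ref{lem:info},
$$
I(\tau;\tau')\le H(N)+d\,I(\tau_1;\tau_1')\le1+\log(d+1)+d\log Z_{r-1}.\qedhere
$$
\end{proof}

\subsection{Conclusion}

We use the following consequence of data processing. For probability laws $P,Q$ and any event $\mathcal A$,
\begin{equation}\label{eq:fano}
P(\mathcal A)\log\frac1{Q(\mathcal A)}\le D_{\rm KL}(P\,\|\,Q)+\log2.
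\end{equation}

\begin{proof}[Proofs of Theorem~\ref{thm:lower} and the negative parts of Theorem~\ref{thm:const}]
Assume \eqref{eq:range}, and suppose that either $\alpha\ge8/\ell_{r-2}$ or $s\le\varrho$. The cards are conditionally independent given $G$. So for any estimator $\hat G$, Lemmas~\ref{lem:Z} and~\ref{lem:card} give
$$
I(G;\hat G)\le\sum_vI(G;Y_v)=O\big(n^2p(\log n)^{3/4}\big).
$$

Let $\mathcal A$ be the event that some relabeling of $\hat G$ shares at least $m:=\lceil\eps n^2p\rceil$ edges with $G$. Let $Q$ be the product of the laws of $G$ and $\hat G$. Since $\hat G$ has at most $n^2p$ edges, $p\le n^{-0.98}$ and $np\to\infty$,
$$
Q(\mathcal A)\le n!\,(ep/\eps)^m\le\exp\Big(-\frac\eps2\,n^2p\log n\Big).
$$
By \eqref{eq:fano}, $\Prob(\mathcal A)=O(\eps^{-1}(\log n)^{-1/4})\to0$. This proves Theorem~\ref{thm:lower}.

For fixed $\alpha$ and large $C_\alpha$, the radius $r=\log^*n-C_\alpha$ satisfies \eqref{eq:range} and $\ell_{r-2}\ge8/\alpha$. This gives the negative part of Theorem~\ref{thm:const}(i). For part (ii), take $r=\lfloor\log n/(20\log np)\rfloor$, and note that a card determines the cards of all smaller radii.
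\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}(ii)]
By Lemma~\ref{lem:couple}(c), the two neighborhoods seen by the rule have a joint law within total variation distance $n^{-3/4}$ of $P_k$ if $y=z$, and of $Q_k$ if $y\ne z$. So the rule accepts with probability at least $1/3$ under $P_k$.

The divergence $D_{\rm KL}(P_k\|Q_k)$ is the mutual information between two thinnings of one tree. By data processing and Lemmas~\ref{lem:info} and~\ref{lem:Z}, it is at most $(\log n)^{3/4}$. By \eqref{eq:fano}, the rule accepts with probability at least $\exp(-3(\log n)^{3/4}-3)$ under $Q_k$. Subtracting $n^{-3/4}$ leaves $n^{-o(1)}$.
\end{proof}

\end{document}
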